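\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}{\Large\bf The Range of Thermal Entanglement of Bosonic Modes}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how far entanglement can reach in the thermal state of a quadratic bosonic Hamiltonian. In any network of coupled oscillators with normal frequencies at most $\Omega$, regions of arbitrary size are exactly separable once their distance exceeds $\frac{\beta\Omega}{2\pi}\ln(\beta\Omega)+O(\beta\Omega+1)$. This holds at every inverse temperature $\beta$ and in every dimension, with no assumption of a gap or of symmetry. For general quadratic Hamiltonians twice this distance suffices. The example of the harmonic chain shows that both bounds are optimal, including the coefficient of the logarithm. The highest temperature at which an oscillator network can be entangled across a distance $r$ is therefore asymptotic to $\Omega\ln r/(2\pi r)$.
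\end{abstract}

\section{Introduction}

Take a crystal, or an array of coupled cavities, in equilibrium at temperature $T=1/\beta$ (we set $\hbar=k_B=1$). Give two distant parts of it, as large as we like, to two observers. The vibrations they see are correlated. Are they entangled? How far apart must the parts be, or how hot the crystal, for the entanglement to be exactly zero?

For two modes, questions of this kind were studied by Asoudeh \cite{aso}. That paper shows that a change of modes which preserves the vacuum leaves any two modes of a thermal state separable. It also shows that two coupled oscillators with normal frequencies $1$ and $\omega>1$ are entangled exactly when $\coth\frac{\beta}{2}\coth\frac{\beta\omega}{2}<\omega$, and it proposes the dependence on distance in a chain as a further problem. The negativity of harmonic chains was computed in \cite{aepw}, and thresholds for neighbouring sites of a lattice in \cite{anders}. Anders and Winter \cite{aw} proved that an oscillator network is fully separable above a temperature of the order of its largest frequency, and found the exact threshold when the symmetry group is transitive on the sites. An exact threshold for a discretized Bose gas is given in \cite{mathe}. These thresholds do not tell us how far the entanglement extends at lower temperatures.

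It is not obvious that the range is finite uniformly in the size of the regions. In the ground state of a lattice scalar field, the distance at which the negativity vanishes grows with that size \cite{ks}. In relativistic field theory, even thermal states are distillable across any distance \cite{vw}, and the sudden death seen numerically in chains has been attributed to the lattice \cite{cct}.

More is known for spins. Their Gibbs states are fully separable at high temperature \cite{blmt}, and at any temperature certain measures of entanglement decay exponentially with distance \cite{kuw,markov}. Exact separability beyond a finite distance, at every temperature, was proved for spin chains by Scalet \cite{scalet} and strengthened in \cite{psbm}. Both results are one dimensional, and the length obtained is doubly exponential in $\beta$. Higher dimensions, bosons and the true dependence on $\beta$ are among the questions those papers raise.

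Here we settle the range of thermal entanglement for quadratic bosonic Hamiltonians. We prove that it is finite at every temperature on every graph, and in Section 2 we show that our bound has the exact leading term. The range turns out to exceed the thermal length by a logarithm. As far as we know, no bound independent of the size of the regions was previously available for these systems at low temperature, even for a chain.

The setting is that of \cite{aso}. The Hamiltonian is $\hat H=\sum_{\alpha=1}^L\omega_\alpha b_\alpha^\dagger b_\alpha$ with $\omega_\alpha>0$, and the physical modes $a_1,\dots,a_L$ are obtained from the $b_\alpha$ and $b_\alpha^\dagger$ by an arbitrary linear canonical transformation. In terms of the quadratures $R=(x_1,\dots,x_L,p_1,\dots,p_L)^T$ of the physical modes, and up to a constant,
\begin{equation}\label{H}
\hat H=\tfrac12R^THR,\qquad [R_a,R_b]=i\sigma_{ab},\qquad
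\sigma=\begin{pmatrix}0&I\\-I&0\end{pmatrix},
\end{equation}
where $H$ is an arbitrary real positive definite matrix. The modes are grouped into sites. Two sites are neighbours if $H$ couples them, distances are measured in the resulting graph, and a region is any set of sites. We speak of an \emph{oscillator network} when $\hat H=\frac12p^Tp+\frac12x^TVx$. Unequal masses can be removed by a local rescaling, and the couplings may have either sign.

Suppose that $\omega_-\le\omega_\alpha\le\Omega$ for all $\alpha$, where $\omega_-=0$ is allowed, and put
\begin{equation}\label{ell}
B=\max(\beta\Omega,8),\qquad
\Lambda=\min\Big(B,\frac{96\,\Omega}{\omega_-}\Big),\qquad
\ell_0=\frac{B}{2\pi}\ln\Lambda+3B+2 .
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it Let $A_1,\dots,A_s$ be regions at mutual distance at least $2\ell_0$. Then the reduced state of $e^{-\beta\hat H}/Z$ on $A_1\cup\dots\cup A_s$ is a mixture of products $\rho_{A_1}\otimes\dots\otimes\rho_{A_s}$. For an oscillator network, mutual distance $\ell_0$ is enough.}

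\medskip
The bound does not depend on the number, size or shape of the regions, on the graph, or on how strongly the mode transformation squeezes.

We first recall what we need about Gaussian states. The thermal state is Gaussian, with covariance matrix $\Gamma_{ab}=\langle R_aR_b+R_bR_a\rangle$. The reduced state on $A=\bigcup_iA_i$ has the principal submatrix $\Gamma_A$ as its covariance matrix. Suppose that there are real symmetric matrices $\eta_i$ on the $A_i$ with
\begin{equation}\label{ww}
\Gamma_A\ge\eta_1\oplus\dots\oplus\eta_s,\qquad \eta_i\ge i\sigma_{A_i}.
\end{equation}
Then the reduced state is fully separable \cite{ww}. Indeed, it is the product of the Gaussian states with covariance matrices $\eta_i$, displaced by a classical Gaussian random vector.

To express $\Gamma$ we introduce
$$D=iH\sigma,\qquad (h,h')=h^\dagger H^{-1}h'\quad(h,h'\in\mathbb C^{2L}).$$
Since $H^{-1}D=i\sigma$ is Hermitian, $D$ is self-adjoint for this inner product. Write $H=S^TWS$, with $S$ symplectic and $W={\rm diag}(\omega_\alpha)\oplus{\rm diag}(\omega_\alpha)$. Then $D=S^T(iW\sigma)S^{-T}$ has eigenvalues $\pm\omega_\alpha$, and
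$$\Gamma=S^{-1}\coth(\beta W/2)\,S^{-T}=H^{-1}D\coth(\beta D/2).$$
We use this formula in two ways. First,
\begin{equation}\label{chi}
\Gamma-i\sigma=\frac2\beta H^{-1}\chi(\beta D),\qquad
\chi(t)=\frac{t}{e^t-1}=e^{-t/2}c(t),\qquad c(t)=\frac{t/2}{\sinh(t/2)} .
\end{equation}
Second, the partial fraction expansion of $\coth$ gives, with $\nu_m=2\pi m/\beta$,
\begin{equation}\label{mats}
\Gamma=\frac2\beta\sum_{m\ge0}\Gamma_m,\qquad \Gamma_0=H^{-1},\qquad
\Gamma_m=H^{-1}\frac{2D^2}{D^2+\nu_m^2}\quad(m\ge1).
\end{equation}
Each $\Gamma_m$ is real, symmetric and positive definite. We write $\Gamma[h]$ for $h^\dagger\Gamma h$, and likewise for other matrices.

We now reduce Theorem 1 to a question about polynomials. Polynomial approximation is a standard way of proving decay of correlations in harmonic systems \cite{dms,ce}. Here we combine it with a projection in each term of (\ref{mats}), which gives exact separability.

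\medskip\noindent{\bf Lemma 1.} {\it Let $P$ be a real polynomial of degree $N\ge1$ such that
\begin{equation}\label{P1}
P(0)=1,\qquad |P(iy)|\ge1\quad\hbox{for all real }y,
\end{equation}
and such that
\begin{equation}\label{P2}
\Big(1+\frac{t^2}{12}\Big)P(t)^2\le\chi(t)
\end{equation}
at all the points $t=\pm\beta\omega_\alpha$. Suppose that $h^\dagger\sigma D^jh'=0$ for $0\le j\le2N+1$ whenever $h$ and $h'$ are supported in different regions $A_i$. Then (\ref{ww}) has a solution.}

\medskip\noindent{\it Proof.} Let $E_i\subset\mathbb C^{2L}$ be the space of vectors supported in $A_i$, and define
$$K_i=E_i+DE_i+\dots+D^{N-1}E_i,$$
$$\mathcal L_{i,0}=DK_i,\qquad \mathcal L_{i,m}=(D^2+\nu_m^2)K_i\quad(m\ge1).$$
Let $\Pi_{i,m}$ be the projection onto $\mathcal L_{i,m}$ that is orthogonal for the inner product defined by $\Gamma_m$. Because $\bar D=-D$, the subspace is closed under complex conjugation, so $\Pi_{i,m}$ is real. Hence
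$$\eta_i[h]=\frac2\beta\sum_{m\ge0}\Gamma_m[\Pi_{i,m}h],\qquad h\in E_i,$$
defines a real symmetric matrix on $A_i$. The series converges by (\ref{mats}).

For $l\ne i$, the space $\mathcal L_{i,m}$ is $\Gamma_m$-orthogonal to both $\mathcal L_{l,m}$ and $E_l$. To see this, note that the factor $D^2+\nu_m^2$ cancels the denominator of $\Gamma_m$. Each of the inner products in question is therefore a linear combination of
$$(h,D^jh')=i\,h^\dagger\sigma D^{j-1}h',\qquad h\in E_i,\quad h'\in E_l,\quad 1\le j\le2N+2,$$
and these vanish by assumption. The nonlocal term $j=0$ never occurs. For $h=\sum_ih_i$ with $h_i\in E_i$, Bessel's inequality now gives
$$\Gamma_m[h]\ge\sum_i\Gamma_m[\Pi_{i,m}h]=\sum_i\Gamma_m[\Pi_{i,m}h_i].$$
Summing over $m$ proves the first inequality in (\ref{ww}).

For the second, fix $h\in E_i$. An orthogonal projection minimizes the distance, so for any vectors $w_m\in h+\mathcal L_{i,m}$ we have
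\begin{equation}\label{loss}
\Gamma[h]-\eta_i[h]=\frac2\beta\sum_m\Gamma_m[h-\Pi_{i,m}h]\le\frac2\beta\sum_m\Gamma_m[w_m].
\end{equation}
Take $w_0=P(\beta D)h$, which is allowed because $P(0)=1$. For $m\ge1$, write $1/P(i\beta\nu_m)=u+iv$ with $u,v$ real, so that $u^2+v^2\le1$. The real polynomial $(u+vk/\nu_m)P(\beta k)$ equals $1$ at $k=\pm i\nu_m$. It thus has the form $1+(k^2+\nu_m^2)q(k)$ with $\deg q\le N-1$, and we may take
$$w_m=(u+vD/\nu_m)P(\beta D)h.$$
For real $k$ we have $(u+vk/\nu_m)^2\le(k^2+\nu_m^2)/\nu_m^2$ by the Cauchy--Schwarz inequality. Therefore
$$\Gamma_m[w_m]\le\frac{2}{\nu_m^2}\,\big(h,D^2P(\beta D)^2h\big).$$
Since $\sum_{m\ge1}2/\nu_m^2=\beta^2/12$, equations (\ref{loss}), (\ref{P2}) and (\ref{chi}) give
\begin{align*}
\Gamma[h]-\eta_i[h]&\le\frac2\beta\Big(h,\Big(1+\frac{\beta^2D^2}{12}\Big)P(\beta D)^2h\Big)\\
&\le\frac2\beta\big(h,\chi(\beta D)h\big)=\Gamma[h]-ih^\dagger\sigma h .
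\end{align*}
Thus $\eta_i\ge i\sigma_{A_i}$. \hfill$\square$

\medskip
Polynomials that equal $1$ at the origin and decay quickly along an interval were studied by Ivanov and Totik \cite{it}, who determined their minimal degree up to constant factors. We need the exact leading constant, so we give an explicit construction. It exploits the fact that $\chi$ decays on one side only.

\medskip\noindent{\bf Lemma 2.} {\it Let $B\ge8$ and $0\le t_0\le B$. There is a nonconstant real polynomial that satisfies (\ref{P1}), satisfies (\ref{P2}) for $t_0\le|t|\le B$, and has degree at most $\frac{B}{2\pi}\ln\min(B,96B/t_0)+3B$.}

\medskip\noindent{\it Proof.} We first treat the whole interval $|t|\le B$, using a product $P=P_1P_2P_3$. The first factor is
$$P_1(t)=\Big(1-\frac{t}{4M_1}\Big)^{M_1},\qquad M_1=\lceil B/4\rceil .$$
It satisfies (\ref{P1}), and $0\le P_1(t)\le e^{-t/4}$ for $|t|\le B$.

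The other two factors are even. Put $|t|=B\sin(\theta/2)$ with $0\le\theta\le\pi$, so that $|t|\le B\theta/2$. Then $\cos j\theta$ is the Chebyshev polynomial of degree $j$ evaluated at $1-2t^2/B^2$. As a polynomial in $t$ it has degree $2j$, and it is at least $1$ for imaginary $t$. Every convex combination of the $\cos j\theta$ therefore satisfies (\ref{P1}) and is bounded by $1$ in modulus on $[-B,B]$.

To define $P_2$, let
$$\varphi(s)=\frac{e^{-\frac18\cosh s}}{1+\cosh s},\qquad
\hat\varphi(x)=\int_{-\infty}^\infty\varphi(s)e^{ixs}ds .$$
In the strip $|{\rm Im}\,s|\le\pi/2$ the function $\varphi$ is analytic and bounded by $1/|1+\cosh s|$. On the edges of the strip $|\varphi|=1/\cosh({\rm Re}\,s)$. Shifting the contour gives $|\hat\varphi(x)|\le\pi e^{-\pi|x|/2}$. Substituting $u=\tanh(s/2)$ and keeping only $|u|\le3/4$ gives $\hat\varphi(0)\ge\frac32e^{-25/56}>0.95$. Now set
$$\delta=\frac{4\pi}{B},\qquad n=\Big\lceil\frac{\ln(2\pi B)}{\delta}\Big\rceil,\qquad
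F_n(\theta)=\delta\sum_{|j|\le n}\varphi(j\delta)\cos j\theta .$$
By Poisson summation, the untruncated sum is $F_\infty(\theta)=\sum_{l\in\mathbb Z}\hat\varphi((\theta+2\pi l)/\delta)$. Its $l$-th term is at most $\pi e^{-B|\theta+2\pi l|/8}$ in modulus. As $B\ge8$,
$$|F_\infty(\theta)|\le\frac{2\pi e^{-B\theta/8}}{1-e^{-2\pi}}\le6.3\,e^{-B\theta/8},\qquad
F_\infty(0)\ge\hat\varphi(0)-0.012 .$$
For $|j|>n$ we have $\cosh j\delta\ge\pi B$. Together with $1/(1+\cosh s)\le2e^{-|s|}$, this gives
$$|F_\infty-F_n|\le4e^{-n\delta}e^{-\pi B/8}\le0.08\,e^{-\pi B/8}.$$
Hence $|F_n(\theta)|\le6.38\,e^{-B\theta/8}$ and $F_n(0)>0.93$. The convex combination $P_2=F_n(\theta)/F_n(0)$ thus obeys $|P_2(t)|\le\min(1,7e^{-|t|/4})$. It follows that
\begin{equation}\label{p2}
P_2(t)^2\le(1+t^2/10)\,c(t).
\end{equation}
For $|t|\le8$ this holds because $(1/c(t)-1)/t^2$ increases with $|t|$ and is less than $0.1$ at $t=8$. For $|t|\ge8$ it holds because $c(t)\ge|t|e^{-|t|/2}$ and $(1+t^2/10)|t|>49$.

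The third factor is the normalized Fej\'er kernel, again a convex combination of cosines,
$$P_3=\frac{\sin^2(M_3\theta/2)}{M_3^2\sin^2(\theta/2)},\qquad M_3=\lceil B\rceil .$$
We use the identity
$$\frac{M_3^2}{\sin^2(M_3\theta/2)}=\sum_{j=0}^{M_3-1}\frac1{\sin^2(\theta/2+j\pi/M_3)}.$$
For $0<\theta\le\pi$, one of the angles with $j\ge1$ lies within $\pi/M_3$ of $\pi$. Keeping that term and the term $j=0$, we get
\begin{equation}\label{p3}
1/P_3\ge1+M_3^2\sin^2(\theta/2)/\pi^2\ge1+t^2/10 .
\end{equation}

By (\ref{p2}) and (\ref{p3}), $(1+t^2/12)P^2\le e^{-t/2}c(t)=\chi(t)$ on $[-B,B]$. The degree of $P$ is
$$M_1+2n+2(M_3-1)\le\frac{B}{2\pi}\ln(2\pi B)+\frac94B+3\le\frac{B}{2\pi}\ln B+3B .$$
This proves the lemma for $t_0\le96$.

For $t_0>96$ let $q=\lfloor t_0/48\rfloor$, so that $q\ge2$ and $48\le B/q\le96B/t_0$. Let $\tilde P$ be the polynomial just constructed for the interval $[-B/q,B/q]$, and put $P(t)=\tilde P(t/q)^q$. It satisfies (\ref{P1}) and has degree at most $\frac B{2\pi}\ln(B/q)+3B$. Condition (\ref{P2}) can be written as
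$$P(t)^2\le e^{-\max(t,0)}\lambda(|t|),\qquad \lambda(s)=\frac{s}{(1-e^{-s})(1+s^2/12)} .$$
We have $\lambda(s)\le12/s$ because $e^{-s}(12+s^2)\le12$, and $\lambda(s)\ge6/s$ when $s^2\ge12$. For $s=|t|/q\ge48$, therefore,
$$\lambda(s)^q\le\frac{12}{s}\,4^{1-q}\le\frac{6}{qs}\le\lambda(|t|).$$
So (\ref{P2}) for $\tilde P$ implies (\ref{P2}) for $P$ on $t_0\le|t|\le B$. \hfill$\square$

\medskip\noindent{\it Proof of Theorem 1.} Lemma 2 with $t_0=\beta\omega_-$ gives a polynomial of degree $N\le\ell_0-2$ that satisfies the conditions of Lemma 1. The matrix $\sigma$ acts within sites, and $D$ connects only equal or neighbouring sites. The remaining hypothesis of Lemma 1 therefore holds at mutual distance at least $2N+2$. For an oscillator network,
\begin{equation}\label{Dnet}
D=i\begin{pmatrix}0&V\\-I&0\end{pmatrix},\qquad D^2=V\oplus V .
\end{equation}
Then $D^j$ has range at most $\lceil j/2\rceil$, and mutual distance $N+2$ is enough. \hfill$\square$

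\section{An Example}

We now show that the logarithm in Theorem 1 cannot be removed and that its coefficient is exact. Consider a chain of unit masses joined by unit springs,
$$\hat H=\frac12\sum_j\big[p_j^2+\mu^2x_j^2+(x_{j+1}-x_j)^2\big],\qquad 0\le\mu\le1,$$
on the sites $-n\le j\le n+r$, attached by a spring to a wall at each end. Its frequencies lie between $\mu$ and $\Omega=\sqrt{4+\mu^2}$. The regions $A=\{j\le0\}$ and $C=\{j\ge r\}$ are at distance $r\ge1$.

\medskip\noindent{\bf Theorem 2.} {\it Let $\beta\ge2\pi$, $\nu=2\pi/\beta$ and $a=\sqrt{\mu^2+\nu^2}$. If
\begin{equation}\label{low}
r\le\frac\beta\pi\ln\frac2a-2\beta,
\end{equation}
then for all large $n$ the reduced state of $A$ and $C$ has a non-positive partial transpose. In particular it is entangled.}

\medskip\noindent{\it Proof.} We use a variance test of the kind introduced in \cite{simon,duan}. Let $f,g$ be real vectors supported in $A$, and let a prime denote the mirror image under $j\mapsto r-j$. Put
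$$X=(f-f')\cdot x,\qquad Y=(g+g')\cdot p.$$
Transposition on $C$ reverses the momenta there and turns $Y$ into $(g-g')\cdot p$, whose commutator with $X$ has modulus $2|f\cdot g|$. A state with positive partial transpose must therefore have
$$\Delta:=\langle X^2\rangle+\langle Y^2\rangle-2f\cdot g\ge0 .$$
We shall find $f,g$ with $\Delta<0$.

By (\ref{mats}) and (\ref{Dnet}), the position and momentum blocks of $\Gamma$ are $\frac2\beta\sum_{m\in\mathbb Z}G_m$ and $\frac2\beta\sum_{m\in\mathbb Z}(I-\nu_m^2G_m)$, where $G_m=(V+\nu_m^2)^{-1}$. The mixed blocks vanish. Using mirror symmetry and writing $h=(f,-ig)$, we obtain
\begin{equation}\label{Delta}
\Delta=h^\dagger(\Gamma-i\sigma)h-\frac2\beta\sum_{m\in\mathbb Z}\big(f\cdot G_mf'+\nu_m^2\,g\cdot G_mg'\big).
\end{equation}
Every term of the sum is nonnegative. Indeed, for $i\le j$ the entry $G_m(i,j)$ is a positive constant times $u_iu_{r-j}$, where $u$ is the positive solution of the three-term recurrence of $V+\nu_m^2$ that vanishes at the left wall. So $f\cdot G_mf'$ is a positive multiple of $(f\cdot u)^2$, and the same holds for $g$. We keep only the terms $m=\pm1$.

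Let $M=\lceil\beta\Omega/4\rceil$ and $M'=\lceil M/2\rceil$. Split the following polynomial into its even and odd parts:
$$Q(k)=\Big(1+\frac{\beta k}{4M}\Big)^M=Q_0(k^2)+kQ_1(k^2).$$
For a real vector $\psi$ supported in $j\le-M'$, choose
$$f=VQ_1(V)\psi,\qquad g=Q_0(V)\psi.$$
Both polynomials in $V$ have degree at most $M'$, so $f$ and $g$ are supported in $A$. By (\ref{Dnet}) this choice means $h=Q(D)(0,-i\psi)$. Since $0\le Q(k)\le e^{\beta k/4}$ for $|k|\le\Omega$, equation (\ref{chi}) gives
$$h^\dagger(\Gamma-i\sigma)h\le\frac2\beta\,\psi\cdot c(\beta\sqrt V)\psi .$$

If $q$ is a polynomial of degree at most $2M'$, then $(q(V)-q(-\nu^2))G_1$ is a polynomial in $V$ of degree less than $2M'$. It cannot connect $\psi$ with $\psi'$. Hence
$$f\cdot G_1f'+\nu^2g\cdot G_1g'=\nu^2|Q(i\nu)|^2\,\psi\cdot G_1\psi'\ge\nu^2\,\psi\cdot G_1\psi',$$
and (\ref{Delta}) yields
\begin{equation}\label{Delta2}
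\frac\beta2\Delta\le\psi\cdot c(\beta\sqrt V)\psi-2\nu^2\,\psi\cdot G_1\psi' .
\end{equation}

Fix a finitely supported $\psi$ and let $n\to\infty$. Both sides of (\ref{Delta2}) consist of matrix elements, between fixed vectors, of functions of $V$ that are continuous on $[0,\Omega^2]$. This includes the case $\mu=0$, because the factor $V$ in $f$ cancels the pole of $G_0$. For polynomials, such matrix elements agree with those of the infinite chain once $n$ is large. By the Weierstrass theorem, both sides therefore converge to their values in the infinite chain.

Define $\kappa>0$ by $2\cosh\kappa=2+a^2$, and put
$$z=e^{-\kappa},\qquad \omega(\theta)^2=\mu^2+2-2\cos\theta,\qquad
\Psi(\zeta)=\sum_{j\ge0}\psi_{-M'-j}\,\zeta^j .$$
In the infinite chain $G_1(i,j)=z^{|i-j|}/(2\sinh\kappa)$. So $\lim\Delta<0$ provided that
\begin{equation}\label{sz}
\int_{-\pi}^\pi c(\beta\omega)\,|\Psi(e^{i\theta})|^2\frac{d\theta}{2\pi}<\frac{\nu^2z^{r+2M'}}{\sinh\kappa}\Psi(z)^2 .
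\end{equation}

The best choice of $\Psi$ is given by Szeg\H{o}'s classical extremal function \cite{szego}. Let $l_j$ be the Fourier coefficients of $\ln c(\beta\omega(\theta))$. They are real, and they decay exponentially because this function is even and analytic. Put
$$\Psi(\zeta)=\frac{1}{1-z\zeta}\exp\Big(-\frac{l_0}2-\sum_{j\ge1}l_j\zeta^j\Big).$$
Its Taylor series is real and converges uniformly on the closed unit disc, so a strict inequality (\ref{sz}) survives truncation to a finitely supported $\psi$. The left side of (\ref{sz}) equals $1/(1-z^2)$. Also $\Psi(z)^2=e^J/(1-z^2)^2$, where $J=-\mathbb E\ln c(\beta\omega)$ and $\mathbb E$ is the average with the Poisson kernel at $z$,
$$\mathbb E\,F=\int_{-\pi}^\pi\frac{2\sinh\kappa}{\omega^2+\nu^2}\,F(\theta)\frac{d\theta}{2\pi}.$$
Since $1-z^2=2z\sinh\kappa$, condition (\ref{sz}) becomes
\begin{equation}\label{cond}
\kappa\,(r+2M'-1)<J-\ln\frac{2\sinh^2\kappa}{\nu^2}.
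\end{equation}

It remains to estimate $J$. For $t\ge0$ we have $-\ln c(t)\ge t/2-\ln(1+t)$. On $[0,\pi]$ put $s=2\sin(\theta/2)$, so that $\omega\ge s$, $d\theta\ge ds$ and $\omega^2+\nu^2=s^2+a^2$. Then
$$\mathbb E\,\omega\ge\frac{2\sinh\kappa}{\pi}\int_0^2\frac{s\,ds}{s^2+a^2}\ge\frac{2\kappa}\pi\ln\frac2a .$$
Next, $\omega^2+\nu^2=|1-ze^{i\theta}|^2/z$, and $\ln|1-z\zeta|$ is harmonic in the unit disc. So $\mathbb E\ln(\omega^2+\nu^2)=\ln(4z\sinh^2\kappa)$. Since $1+\beta\omega\le2\beta\sqrt{\omega^2+\nu^2}$, it follows that
$$\mathbb E\ln(1+\beta\omega)\le\ln(4y),\qquad y:=\beta\sinh\kappa .$$
The right side of (\ref{cond}) is therefore at least
$$\frac{\beta\kappa}\pi\ln\frac2a-\ln\frac{2y^3}{\pi^2}.$$
Here $y\ge\beta a\ge2\pi$, so $\ln(2y^3/\pi^2)<3\ln y\le0.88\,y$. Moreover $a^2\le2$ gives $\sinh\kappa\le1.32\,\kappa$, so the subtracted term is less than $1.2\,\beta\kappa$. Finally,
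$$2M'-1\le M\le\frac{\sqrt5}4\beta+1\le0.72\,\beta.$$
Thus (\ref{low}) implies (\ref{cond}). \hfill$\square$

\medskip
Let $\ell$ be the largest $r$ at which $A$ and $C$ are entangled for all large $n$, with $\ell=0$ if there is none. For the chain, $\Lambda$ in (\ref{ell}) lies within constant factors of $1/a$. Also $\Omega=2+O(\mu^2)$, and $\mu^2\ln\Lambda$ is bounded. The two theorems therefore combine into
\begin{equation}\label{law}
\ell=\frac\beta\pi\ln\frac{1}{\sqrt{\mu^2+T^2}}+O(\beta),
\end{equation}
uniformly for $0\le\mu\le1$ and $\beta\ge2\pi$. In particular, the dependence on the gap in Theorem 1 is sharp as well.

For $\mu=0$, with lattice spacing $\epsilon$ and sound velocity $v$ restored, (\ref{law}) is the length
$$\frac{\hbar v}{\pi k_BT}\Big[\ln\frac{\hbar v}{\epsilon\,k_BT}+O(1)\Big].$$
It is finite on every lattice and diverges logarithmically as $\epsilon\to0$. This reconciles sudden death on the lattice with the unlimited range of thermal entanglement in field theory \cite{vw}.

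The bound for oscillator networks is attained in every dimension $d$. Take the hypercubic lattice with unit springs and $\mu=0$, for which $\Omega=2\sqrt d$. Divide it into layers according to the sum $j$ of the coordinates. Keep the layers $-n\le j\le n+r$, with periodic boundary conditions within each layer and fixed walls at the two ends. Each site has $d$ neighbours in each adjacent layer, so $V$ preserves the vectors that are constant on layers. The normalized layer sums of $x$ and $p$ thus decouple from the other modes and form a chain with spring constant $d$. Up to a local rescaling, this is our chain at inverse temperature $\beta\sqrt d=\beta\Omega/2$. By Theorem 2, the regions $j\le0$ and $j\ge r$ are entangled at low temperature for graph distances up to
$$r=\frac{\beta\Omega}{2\pi}\ln\frac{\beta\Omega}{2\pi}-\beta\Omega .$$

The extra factor $2$ for general Hamiltonians is also needed. For odd $L$ let
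$$\hat H=\frac12\sum_{j=0}^{L-1}\xi_j^2+\frac12\sum_{j=1}^L\tau_j^2,\qquad
\xi_j=x_{j+1}-x_j,\qquad \tau_j=p_j+p_{j+1},$$
with $x_0=p_{L+1}=0$. This Hamiltonian is positive definite and couples only nearest neighbours. Since $[\xi_j,\tau_l]=i(\delta_{l,j+1}-\delta_{l,j-1})$, the variables
$$\tilde x_m=\xi_0+\xi_2+\dots+\xi_{2m-2},\qquad \tilde p_m=\tau_{2m-1}$$
are canonical. So are $\xi_1+\xi_3+\dots+\xi_{2m-1}$ and $\tau_{2m}$, and the two families commute. Thus $\hat H$ is a sum of two independent chains with $\mu=0$, each having one fixed and one free end, and we may take $\Omega=2$.

Place the operators $X,Y$ of Theorem 2 in the middle of the first chain, on $m\le m_0$ and $m\ge m_0+r$. The limit of $\Delta$ does not depend on the distant boundary conditions, so $\Delta<0$ for large $L$. The entries of $f=VQ_1(V)\psi$ sum to zero, so $X$ involves only differences $\tilde x_m-\tilde x_{m-1}=\xi_{2m-2}$ within each of the two regions. In the original variables, $X$ and $Y$ are then supported on the sites $j\le2m_0$ and $j\ge2m_0+2r-1$. These two regions are entangled at distance $2r-1$ for every $r$ allowed by (\ref{low}). This matches $2\ell_0$ up to $O(\beta)$.

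We can now give the threshold temperature as a function of distance. Let $T_*(r)$ be the supremum of the temperatures at which some oscillator network with frequencies at most $\Omega$ has two entangled regions at distance $r$ or more. By Theorem 1, and by Theorem 2 with $\mu=0$ and rescaled time, $B_*=\Omega/T_*$ satisfies $r=\frac{B_*}{2\pi}(\ln B_*+O(1))$ for large $r$. Hence
$$T_*(r)=\frac{\Omega}{2\pi r}\big(\ln r-\ln\ln r+O(1)\big).$$
For general quadratic Hamiltonians the same formula holds with $\pi$ in place of $2\pi$.

To summarize, the entanglement in a thermal state of bosonic modes has a strictly finite range at every temperature and in every dimension. The range is bounded in terms of the largest normal frequency alone, and the leading term of the bound is attained by simple lattices. We have not optimized the terms of order $\beta\Omega$, and at high temperature the full separability proved in \cite{aw} is the stronger statement. The exact term of order $\beta$ in (\ref{law}) remains to be found. So does the range for anharmonic couplings, to which our Gaussian argument does not apply.

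\end{document}
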